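\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Df}{\mathsf D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{frontmatter}
\title{The non-stationary $\A$-Stokes approximation:\\
optimal rate and boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be bounded in $L^p(J;W^{1,p}_{\Div}(B))$, $1<p\le\infty$, and solve
the non-stationary $\A$-Stokes system up to an error $\delta$ against Lipschitz
test fields. We construct an exact solution $h$ on the same cylinder, depending
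linearly on $v$, such that $\int|\nabla(v-h)|^q$ is of order
$\delta^{(p-q)/(p-1)}$ for finite $q\in(1,p]$ and of order $\delta\log(1/\delta)$
for $q=1$. These rates are optimal. For $1<q\le p<\infty$ the lateral boundary
values of $v$ can be kept, at the same rate, if and only if
$q\le(3p-1)/(p+1)$. Keeping the initial values as well, as asserted in earlier
work, is impossible for every $q>1$. It becomes possible, again at the optimal
rate, if $\partial_tv$ is bounded in $L^p(J;W^{-1,p}_{\Div}(B))$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Many partial regularity proofs rest on a principle due to De Giorgi \cite{DG}:
a function which almost solves a linear system is close to an exact solution.
Diening, Lengeler, Stroffolini and Verde \cite{DLSV} obtained closeness of the
gradients by means of the Lipschitz truncation. A direct quantitative argument
for extremals of variational integrals is given in \cite{BGIK}. The parabolic
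principle is due to Duzaar and Mingione \cite{DM}; see \cite{FILV,OSS} for
general growth. Diening, Schwarzacher, Stroffolini and Verde \cite{DSSV} proved
a version which preserves the parabolic boundary values. It is qualitative, it
has no divergence constraint, and it assumes a bound on the time derivative.

For incompressible fluids the stationary result is due to Breit, Diening and
Fuchs \cite{BDF}. To describe the non-stationary problem let $d\ge2$ and let
$\A$ be a constant tensor on the symmetric $d\times d$ matrices with
\begin{equation}\label{ell}
\A(E,E):=\A E:E\ge\lambda|E|^2,\qquad\lambda>0 .
\end{equation}
Let $Q=J\times B$, where $B\subset\R^d$ is a ball of radius $r$ and $|J|=2r^2$.
We write $\ep(v)$ for the symmetric gradient and
$\|G\|_{p,Q}=(\fint_Q|G|^p)^{1/p}$. For a solenoidal field $v$ we set
\begin{align*}
\ell_v(\xi)&=\int_Q\big(-v\cdot\partial_t\xi+\A(\ep(v),\ep(\xi))\big)\dd x\dd t,\\
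\Df_Q(v)&=\sup\big\{|Q|^{-1}|\ell_v(\xi)|:\ \xi\in C^\infty_{0,\Div}(Q),\
\|\nabla\xi\|_\infty\le1\big\}.
\end{align*}
We call $v$ a \emph{solution} of the $\A$-Stokes system if $\Df_Q(v)=0$.

Using the solenoidal Lipschitz truncation of \cite{BDS}, Breit
\cite[Theorem 4.2]{Br} stated the following result.\footnote{Statements and
numbering refer to the arXiv version of \cite{Br}.} Let $1<q<p<\infty$, let
$\hat Q$ be $2Q$ or $4Q$, and suppose that
\begin{equation}\label{breit}
\Df_{2Q}(v)\le\delta\fint_{\hat Q}|\ep(v)|\dd x\dd t .
\end{equation}
Then the solution $h$ on $Q$ with the parabolic boundary values of $v$ satisfies
$\|\nabla(v-h)\|_{q,Q}^q\le\kappa\|\nabla v\|_{p,\hat Q}^q$, where
$\kappa\to0$ as $\delta\to0$. No rate is given. To our knowledge this is the
only non-stationary result for the Stokes system so far.

In this paper we find the optimal $\kappa$ and decide which boundary values can
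be kept. We assume only that, on $Q$ itself,
\begin{equation}\label{hyp}
\|\nabla v\|_{p,Q}\le M,\qquad\Df_Q(v)\le\delta M,\qquad0<\delta\le\tfrac12 .
\end{equation}
This follows from \eqref{breit} with $M=c\|\nabla v\|_{p,\hat Q}$. Put
\[
\kappa_{p,q}(\delta)=
\begin{cases}\delta^{\frac{p-q}{p-1}},&q>1,\\[2pt]
\delta\log(1/\delta),&q=1,\end{cases}
\qquad\qquad q_*(p)=\frac{3p-1}{p+1},
\]
where the exponent is $1$ if $p=\infty$. Note that $1<q_*(p)<\min\{p,3\}$ for
$1<p<\infty$. Our results are as follows.
\begin{itemize}
\item[(i)] For $1<p\le\infty$ and all finite $q\in[1,p]$ there is a solution $h$
on $Q$ with $\|\nabla(v-h)\|_{q,Q}^q\le c\,\kappa_{p,q}(\delta)M^q$. One linear
projection $v\mapsto h$ serves for all exponents, and it satisfies a weak-$L^1$
estimate which is linear in $\Df_Q(v)$ (Theorem \ref{main}). The rate cannot be
improved, even under \eqref{breit} (Theorem \ref{sharp}).
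\item[(ii)] For $1<q\le p<\infty$ the same estimate can be achieved with $h=v$
on $J\times\partial B$ if $q\le q_*(p)$. For $q>q_*(p)$ no such bound holds,
however small $\delta$ is (Theorem \ref{lateral}).
\item[(iii)] If $h$ must also take the initial values of $v$, no bound holds for
any $q>1$. Thus \cite[Theorem 4.2]{Br} is not correct as stated. It holds,
with the rate $\kappa_{p,q}$, once the time derivative is controlled in
$L^p(J;W^{-1,p}_{\Div}(B))$ (Theorem \ref{dirichlet}).
\end{itemize}

We use no Lipschitz truncation. Section 2 collects linear estimates. In
Section 3 we extend $\ell_v$ to the whole space by a reflection which respects
the divergence constraint. The extension has two representations, one by small
measures and one by $L^p$-functions. In Section 4 we apply the fundamental
solution to both and interpolate. Section 5 treats boundary values. We do not
address the Caccioppoli inequality asked for in \cite{Br}.

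\section{Linear theory for the $\A$-Stokes system}

By the scaling $v\mapsto r^{-1}v(t_0+r^2t,x_0+rx)$ we may assume in all proofs
that $J=(-1,1)$ and $B=B_1(0)$. We put $\Sigma=J\times\partial B$ and denote the
outer normal by $n$. Constants depend only on $d$, $\A$ and the exponents. The
divergence of a matrix is taken row by row, so $\Div\Psi$ is solenoidal if
$\Psi$ is skew-symmetric.

Let $P(k)=I-k\otimes k/|k|^2$ be the symbol of the Helmholtz projection
$\mathbb P$ on $\R^d$. Let $A_0(k)$ be the symbol of $-\Div\A\ep(\cdot)$, and
put $A=PA_0P+|k|^2(I-P)$. By \eqref{ell} we have
$\operatorname{Re}A(k)y\cdot\bar y\ge c|k|^2|y|^2$. We define the fundamental
solution by
\[
\hat\Gamma(t,k)=\chi_{\{t>0\}}e^{-tA(k)}P(k).
\]
Its rows and columns are solenoidal. Fix a standard mollifier $\phi_s$ on
$\R^d$ supported in $B_s$, and set $\Gamma_s=\phi_s*_x\Gamma$ and
$\Gamma_0=\Gamma$.

\begin{lemma}\label{kernel}
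\begin{itemize}
\item[(a)] For $t>0$ and $s\ge0$ we have
$|\partial_t^i\nabla^j\Gamma_s(t,x)|\le c_{ij}(s+\sqrt t+|x|)^{-d-j-2i}$.
In particular $\Gamma,\nabla\Gamma\in L^1_{loc}(\R^{1+d})$.
\item[(b)] The operators $V\mapsto\nabla^2\Gamma*V$ and
$T_0V:=\partial_t\Gamma*V-\mathbb PV$ are bounded on $L^p(\R^{1+d})$ for
$1<p<\infty$. They are of weak type $(1,1)$ and map compactly supported
$L^\infty$-functions boundedly into parabolic $BMO$.
\item[(c)] Let $f$ be a compactly supported distribution. Then $w=\Gamma*f$ is
solenoidal, and $\partial_tw-\Div\A\ep(w)=f$ on $C^\infty_{0,\Div}(\R^{1+d})$.
It depends only on the action of $f$ on smooth solenoidal fields.
\end{itemize}
\end{lemma}

\begin{proof}
The $k$-derivatives of order $\alpha$ of the symbol of
$\partial_t^i\nabla^j\Gamma_s(t,\cdot)$ are bounded by
$c|k|^{j+2i-|\alpha|}(1+(s+\sqrt t)|k|)^{-N}$ for every $N$. A dyadic
decomposition in $k$ gives (a).

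The operators in (b) have the bounded multipliers
$-k\otimes k\,(\mathrm i\tau+A)^{-1}P$ and $-A(\mathrm i\tau+A)^{-1}P$. Away
from the origin their kernels $K$ vanish for $t<0$ and equal $\nabla^2\Gamma$
and $\partial_t\Gamma$ for $t>0$. They may jump at $t=0$, so we check
H\"ormander's condition. Write $z=(t,x)$ and $\|z\|=|t|^{1/2}+|x|$, and let
$\|z\|\ge4\|z'\|$. Where $|t|>|t'|$, part (a) gives
$|K(z-z')-K(z)|\le c\|z'\|\|z\|^{-d-3}$, whose integral is bounded. The strip
$|t|\le|t'|$ contributes at most
$c|t'|\int_{|x|\ge\|z'\|}|x|^{-d-2}\dd x\le c$. Now (b) follows from
Calder\'on--Zygmund theory \cite[Chapters I and IV]{St}.

The equation in (c) is read off from the symbol. Finally
$\langle w,\varphi\rangle=\langle f,\Gamma^T(-\,\cdot)*\varphi\rangle$, and the
field on the right is smooth and solenoidal.
\end{proof}

We fix the parabolic cube $Q_0=(-4,4)\times(-2,2)^d$. The next lemma is a
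standard interpolation; for the $BMO$ case compare \cite{BDVS}.

\begin{lemma}\label{interp}
Let $0<\delta\le\frac12$ and $|Q_0\cap\{|G|>\tau\}|\le\delta/\tau$ for all
$\tau>0$.
\begin{itemize}
\item[(a)] If $1<p<\infty$ and $\|G\|_{L^p(Q_0)}\le1$, then
$\int_{Q_0}|G|^q\le c\,\kappa_{p,q}(\delta)$ for $1\le q\le p$.
\item[(b)] If $\|G\|_{BMO(Q_0)}\le1$, then $\int_{Q_0}|G|^q\le c\,\delta$ for
$1<q<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $q<p$ integrate $q\tau^{q-1}\min\{|Q_0|,\delta/\tau,\tau^{-p}\}$,
splitting at $\tau=\delta$ and $\tau=\delta^{-1/(p-1)}$. The case $q=p$ is
trivial.

(b) Let $\tau_0=2^{d+3}/|Q_0|$ and $O=Q_0\cap\{|G|>\tau_0\}$, so that
$|O|\le2^{-d-3}|Q_0|$. The weak bound gives
$\int_{Q_0\setminus O}|G|^q\le c\delta$. The maximal parabolic dyadic subcubes
$Q_i$ with $|Q_i\cap O|>2^{-d-3}|Q_i|$ cover $O$ up to a null set. By maximality
$|Q_i\cap O|\le\frac12|Q_i|$, so the mean of $G$ over $Q_i$ is at most
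$\tau_0+2$ in modulus. The John--Nirenberg inequality yields
$\int_O|G|^q\le c\sum|Q_i|\le c|O|\le c\delta$.
\end{proof}

The rest of this section is needed only in Section 5. We quote the maximal
regularity for the Dirichlet problem.

\begin{lemma}[{\cite[Theorem 2.6]{Br}}]\label{maxreg}
Let $1<q<\infty$ and $G\in L^q(Q)$. There is a unique
$w=\mathcal SG\in L^q(J;W^{1,q}_{0,\Div}(B))$ with
$\ell_w(\xi)=\int_QG:\nabla\xi$ for all
$\xi\in C^\infty_{0,\Div}([-1,1)\times B)$. It satisfies
$\|\nabla w\|_{L^q(Q)}\le c\|G\|_{L^q(Q)}$.
\end{lemma}

This result is independent of \cite[Section 4]{Br}. For symmetric $\A$ it also
follows from the strong $L^q$-theory of \cite{BP} by duality and complex
interpolation, the interpolation spaces being identified in \cite{Gi}.

For a function $z$ on $\Sigma$ we set
\[
[z]_q^q=\int_J\int_J\int_{\partial B}
\frac{|z(t,x)-z(t',x)|^q}{|t-t'|^{1+\frac{q-1}2}}\dd S\dd t\dd t' .
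\]

\begin{lemma}\label{lift}
Let $1<q<\infty$ and $z\in L^q(J;W^{1,q}_{\Div}(B))$ with $[z]_q<\infty$. There
is $\tilde z\in L^q(J;W^{1,q}_{0,\Div}(B))$ with $\ell_{\tilde z}=\ell_z$ on
$C^\infty_{0,\Div}(Q)$ and
\[
\|\nabla\tilde z\|_{L^q(Q)}\le cN,\qquad N:=\|z\|_{L^q(J;W^{1,q}(B))}+[z]_q .
\]
\end{lemma}

\begin{proof}
Let $\pi(t)$ be harmonic in $B$ with $\partial_n\pi=z\cdot n$. Then
$\|\nabla\pi\|_{W^{1,q}(B)}\le c\|z\|_{W^{1,q}(B)}$. The map
$z\cdot n\mapsto\nabla\pi|_{\partial B}$ is a pseudodifferential operator of
order zero, hence bounded on $L^q(\partial B)$. Applying this to time
differences we get $[\nabla\pi]_q\le c[z]_q$. So the tangential field
$g=(z-\nabla\pi)|_\Sigma$ has norm at most $cN$ in
\[
L^q(J;W^{1-\frac1q,q}(\partial B))\cap
W^{\frac12-\frac1{2q},q}(J;L^q(\partial B)).
\]
By the parabolic trace theorem \cite[Chapter VIII]{Am}, each element of this
space is the normal derivative of a function in
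$L^q(J;W^{2,q}(B))\cap W^{1,q}(J;L^q(B))$ which vanishes on $\Sigma$, with
control of the norm. Hence there is a skew-symmetric $\Psi$ in that class, of
norm at most $cN$, with $\Psi=0$ and $\partial_n\Psi=g\otimes n-n\otimes g$ on
$\Sigma$.

The field $b=\nabla\pi+\Div\Psi$ is solenoidal and equals $z$ on $\Sigma$. On
$C^\infty_{0,\Div}(Q)$ we have $\ell_b(\xi)=\int_QG:\nabla\xi$ with
$G=\A\ep(b)-\partial_t\Psi$. Take $\tilde z=z-b+\mathcal SG$.
\end{proof}

\section{Solenoidal reflection}

We need to turn solenoidal fields on $\R^d$ into test fields on $B$. The
operator has to be bounded on $W^{1,\infty}$, and its transpose on $W^{1,p}$.
We apply the higher order reflection of Hestenes \cite{He} to the flux form of
the field. Reflections commuting with the exterior derivative are also the
basis of \cite{HLZ}. Write $|\xi|_k=\sum_{i\le k}|\nabla^i\xi|$ and
$\varrho(y)=\operatorname{dist}(y,\partial B)$.

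\begin{theorem}\label{refl}
There is a linear operator $R:C^\infty(\R^d)^d\to C^\infty(\overline B)^d$ with
the following properties for $1\le m\le\infty$.
\begin{itemize}
\item[(a)] $R\xi$ and $\nabla R\xi$ vanish on $\partial B$. We have $R\xi=\xi$
for $\xi\in C^\infty_0(B)$, and $\Div R\xi=0$ if $\Div\xi=0$ in $\R^d$.
\item[(b)] $\|R\xi\|_{W^{1,m}(B)}\le c\|\xi\|_{W^{1,m}(B_2)}$.
\item[(c)] $\int_Bv\cdot R\xi=\int_{\R^d}\mathcal Ev\cdot\xi$, where
$\mathcal Ev$ is supported in $B_2$ and
$\|\mathcal Ev\|_{W^{1,m}(\R^d)}\le c\|v\|_{W^{1,m}(B)}$.
\item[(d)] For $y\in\overline B$ there are $y_0,\dots,y_4\in B_2$ with
$\varrho(y_j)\ge\varrho(y)$ such that, for all $\xi$ and $k=1,2$,
\[
|\nabla^kR\xi(y)|\le c\sum_{j=0}^4|\xi|_k(y_j)
+c\sup_{9/8\le|z|\le5/4}|\xi|_k(z).
\]
\end{itemize}
\end{theorem}

\begin{proof}
In polar coordinates $x=r\omega$ we describe $\xi$ by
$a=r^{d-1}\xi\cdot\omega$ and $b=r^{d-2}\xi_{\tan}$, where $\xi_{\tan}$ is the
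tangential part. Then
\[
r^{d-1}\Div\xi=\partial_ra+\Div_Sb,
\]
the index $S$ referring to the unit sphere. Let $Z=\nabla_S\Delta_S^{-1}$, with
$Z1=0$, act on each sphere. Its kernel is $O(|\omega-\omega'|^{2-d})$, hence
integrable. It commutes with $\partial_r$ and with rotations, and these generate
all derivatives on an annulus. So $Z$ and $Z^*$ are bounded on $W^{k,m}$ of any
annulus, for $k\ge0$ and $1\le m\le\infty$.

Take a smooth $\eta(r)$ with $\eta=1$ on $[0,\frac98]$ and support in
$[0,\frac54)$. Put
\[
\tilde a=\eta a,\qquad\tilde b=\eta b-\eta'Za .
\]
If $\Div\xi=0$ in $\R^d$, then $a(r,\cdot)$ has mean zero, and therefore
$\partial_r\tilde a+\Div_S\tilde b=0$. The numbers
$(c_1,\dots,c_4)=(-10,40,-45,16)$ satisfy
\begin{equation}\label{moments}
\sum_{j=1}^4c_j(-j)^i=1\qquad\text{for }i=-1,0,1,2 .
\end{equation}
With $r_j=1+j(1-r)$ we define $R\xi$ by the components
\[
a(r)-\sum_jc_j\,\tilde a(r_j),\qquad b(r)-\sum_j(-j)c_j\,\tilde b(r_j).
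\]
The sums vanish for $r\le\frac34$. Since $\partial_rr_j=-j$, solenoidal fields
are mapped to solenoidal fields. By \eqref{moments} with $i=0,1,2$ both
components vanish at $r=1$ together with their $r$-derivatives. This proves (a).
Parts (b) and (d) follow from the formula and the bounds for $Z$. In (d) we take
$y_0=y$, and $y_j=r_j\omega$ if $r_j\le\frac54$ and $y_j=y$ otherwise.

For (c) let $\alpha=v\cdot\omega$ and $\beta=rv_{\tan}$, so that
$v\cdot\xi\dd x=(\alpha a+\beta\cdot b)\dd r\dd\omega$. For $1<s<\frac54$ put
\[
\alpha^e(s)=\sum_j\frac{c_j}{-j}\,\alpha\Big(1-\frac{s-1}j\Big),\qquad
\beta^e(s)=\sum_jc_j\,\beta\Big(1-\frac{s-1}j\Big).
\]
Substituting $s=r_j$ we find that $\mathcal Ev=v$ in $B$. Outside $B$ the
components $(\alpha,\beta)$ of $\mathcal Ev$ are
$(\eta\alpha^e-\eta'Z^*\beta^e,\ \eta\beta^e)$. By \eqref{moments} with $i=-1,0$
the traces on $\partial B$ agree, and (c) follows.
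\end{proof}

In time we use an odd reflection. Fix $\zeta\in C_0^\infty((-3,3))$ with
$0\le\zeta\le1$ and $\zeta=1$ on $J$, and set
\[
\mathcal T\xi(t)=\xi(t)-(\zeta\xi)(2-t)-(\zeta\xi)(-2-t),\qquad t\in\overline J .
\]
This vanishes at $t=\pm1$. Let $v\in L^p(J;W^{1,p}_{\Div}(B))$, $1<p\le\infty$,
and $\bar v(t)=\fint_Bv(t)\dd x$. We define a compactly supported distribution
by
\begin{equation}\label{deff}
\langle f,\xi\rangle=\ell_{v-\bar v}(\mathcal TR\xi),\qquad
\xi\in C^\infty(\R^{1+d})^d .
\end{equation}
Solenoidal fields vanishing on $\partial B$ have mean zero. Hence $\bar v$ can
be omitted in \eqref{deff} when $\xi$ is solenoidal. In particular
$\langle f,\xi\rangle=\ell_v(\xi)$ for $\xi\in C^\infty_{0,\Div}(Q)$.

\begin{corollary}\label{ext}
The following hold with functions and measures supported in
$\mathcal K=[-3,3]\times\overline{B_2}$.
\begin{itemize}
\item[(a)] $f=\partial_tV+\Div F+F_0$, where $V,\nabla V,F,F_0$ have
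$L^p(\R^{1+d})$-norm at most $c\|\nabla v\|_{L^p(Q)}$.
\item[(b)] If $\Df_Q(v)<\infty$, there are measures $\mu$ on
$[-3,3]\times\overline B$ and $\mu_0,\mu_1$ on $\mathcal K$, of total variation
at most $c\Df_Q(v)$, such that for all smooth solenoidal $\xi$
\[
\langle f,\xi\rangle=\int\nabla R\xi:\mathrm d\mu
=\langle\mu_0+\Div\mu_1,\xi\rangle .
\]
\end{itemize}
\end{corollary}

\begin{proof}
(a) Let $v^e$ be the even reflection of $v-\bar v$ across $t=\pm1$. A change of
variables and Theorem \ref{refl}(c) give
\[
-\int_Q(v-\bar v)\cdot\partial_t\mathcal TR\xi
=-\int_{\R^{1+d}}\mathcal Ev^e\cdot\partial_t(\zeta\xi).
\]
This is the action of $\partial_tV-\zeta'\mathcal Ev^e$ with
$V=\zeta\mathcal Ev^e$. The required bounds follow from Theorem \ref{refl}(c)
and Poincar\'e's inequality. By Theorem \ref{refl}(b) the viscous term is at
most $c\|\nabla v\|_{L^p(Q)}\||\xi|_1\|_{L^{p'}(\mathcal K)}$. So it has the
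form $\Div F+F_0$.

(b) Let $X$ be the space of solenoidal fields $\xi\in C^1(\overline Q)$ which
vanish on $\partial Q$. We extend such a field by zero, contract its support by
a dilation, and mollify. This gives $\xi_n\in C^\infty_{0,\Div}(Q)$ with
$\nabla_{t,x}\xi_n\to\nabla_{t,x}\xi$ boundedly and pointwise in $Q$, and with
$\limsup\|\nabla\xi_n\|_\infty\le\|\nabla\xi\|_\infty$. Hence
$|\ell_v(\xi)|\le|Q|\Df_Q(v)\|\nabla\xi\|_\infty$ on $X$. By the Hahn--Banach
and Riesz theorems, $\ell_v(\xi)=\int\nabla\xi:\mathrm d\mu'$ on $X$ for a
measure $\mu'$ on $\overline Q$ of total variation at most $|Q|\Df_Q(v)$.

For solenoidal $\xi$ we have $\mathcal TR\xi\in X$, and we take
$\mu=\mathcal T^*\mu'$. By Theorem \ref{refl}(b) the functional
$\int\nabla R\xi:\mathrm d\mu$ is bounded by
$c\Df_Q(v)\sup_{\mathcal K}|\xi|_1$. The same two theorems provide $\mu_0$ and
$\mu_1$.
\end{proof}

\section{$\A$-Stokes approximation: the optimal rate}

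We can now state the main result.

\begin{theorem}\label{main}
Suppose that \eqref{ell} holds. There is a linear map $v\mapsto w$, defined on
$L^p(J;W^{1,p}_{\Div}(B))$ for $1<p\le\infty$ and independent of $p$, such that
$h=v-w$ is a solution on $Q$, and $w=0$ if $v$ is a solution. The function
$W=|w|/r+|\nabla w|$ satisfies the following estimates.
\begin{itemize}
\item[(a)] $\tau\,|Q\cap\{W>\tau\}|\le c\,|Q|\,\Df_Q(v)$ for all $\tau>0$.
\item[(b)] $\|W\|_{p,Q}\le c\|\nabla v\|_{p,Q}$ if $p<\infty$.
\item[(c)] If \eqref{hyp} holds, then for all finite $q\in[1,p]$
\[
\fint_Q\Big(\Big|\frac wr\Big|^q+|\nabla w|^q\Big)\dd x\dd t
\le c\,\kappa_{p,q}(\delta)\,M^q .
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{larger}
The proof defines $w$ on $\R^{1+d}$. For $p<\infty$ it gives all three estimates
with $W$ taken on $Q_0\supset J\times B_2$. Part (a) also implies
$\|W\|_{q,Q}\le c\Df_Q(v)$ for $0<q<1$.
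\end{remark}

\begin{proof}
We set $w=\Gamma*f$ with $f$ from \eqref{deff}. By Lemma \ref{kernel}(c) we have
$\ell_w=\ell_v$ on $C^\infty_{0,\Div}(Q)$, so $h$ is a solution.

Corollary \ref{ext}(a) gives
\begin{equation}\label{rep}
\begin{aligned}
w&=\mathbb PV+T_0V+\nabla\Gamma*F+\Gamma*F_0,\\
\nabla w&=\nabla\mathbb PV+T_0\nabla V+\nabla^2\Gamma*F+\nabla\Gamma*F_0,
\end{aligned}
\end{equation}
with the obvious contractions. So (b) follows, on $Q_0$, from Lemma
\ref{kernel}, Young's inequality and the continuity of $\mathbb P$ on $L^p$.

By Corollary \ref{ext}(b) and Lemma \ref{kernel}(c) we also have
\[
w=\Gamma*\mu_0+\nabla\Gamma*\mu_1,\qquad
\nabla w=\nabla\Gamma*\mu_0+\nabla^2\Gamma*\mu_1 .
\]
In particular $w=0$ if $\Df_Q(v)=0$. Mollify these identities in space and time.
The last term is then bounded in $L^{1,\infty}$ by $c\Df_Q(v)$, and the other
three obey the same bound in $L^1(Q_0)$. The mollifications of $w$ and
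$\nabla w$ converge in $L^1_{loc}$, so Fatou's lemma gives (a), on $Q_0$.

For (c) we may assume $M=1$. If $p<\infty$ we apply Lemma \ref{interp}(a). The
case $p=\infty$, $q=1$ follows from the case $p=2$.

Let $p=\infty$ and $q>1$. The term $\nabla\mathbb PV$ need not belong to
parabolic $BMO$, so we pass to $\curl w=\nabla w-\nabla w^T$. We have
$\curl\mathbb PV=\curl V\in L^\infty$, and $\mathbb PV\in L^\infty$ by Sobolev's
embedding. Hence \eqref{rep} bounds both $w$ and $\curl w$ in $BMO(Q_0)$. Lemma
\ref{interp}(b) gives
\[
\int_{Q_0}\big(|w|^q+|\curl w|^q\big)\le c\,\delta .
\]
Since $\Delta w=\Div\curl w$, the interior $L^q$-estimate for the Laplacian at
each time yields $\int_Q|\nabla w|^q\le c\delta$.
\end{proof}

We turn to optimality, with $r=1$. A smooth solenoidal field $v$ on $\R^{1+d}$
is called \emph{$(\delta,p)$-admissible} if
\[
\Df_{Q'}(v)\le\frac\delta2,\qquad\fint_{Q'}|\ep(v)|\ge\frac12,\qquad
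\|\nabla v\|_{p,Q'}\le2\qquad\text{for }Q'=Q,2Q,4Q .
\]
Such a field satisfies \eqref{breit}, and also \eqref{hyp} with $M=2$. Fix a
symmetric trace-free matrix $E$ with $|E|=1$. Suppose that $u$ is smooth and
solenoidal and that, on $\R^{1+d}$,
\begin{equation}\label{pert}
\partial_tu-\Div\A\ep(u)=\nabla\pi-\Div G,\qquad
\|G\|_{L^1}\le c\delta,\qquad\|\nabla u\|_{L^p}\le c .
\end{equation}
As $Ex$ is a solution, the field $v=Ex+c_0u$ is then $(\delta,p)$-admissible for
a small constant $c_0>0$. All our examples have this form. We also fix an even
$\gamma\in C^\infty_0((-2,2))$ with $0\le\gamma\le1$ and $\gamma=1$ on $[-1,1]$.

\begin{theorem}\label{sharp}
Let $1<p\le\infty$ and $0<\delta\le4^{-d-2}$. There is a
$(\delta,p)$-admissible $v$ such that every solution
$h\in L^1(J;W^{1,1}_{\Div}(B))$ on $Q$ satisfies
\[
\int_Q|\nabla(v-h)|^q\dd x\dd t\ge c\,\kappa_{p,q}(\delta)\qquad
\text{for all finite }q\in[1,p],
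\]
with $c>0$. Moreover $\partial_tv=\Div H$ on $C^\infty_{0,\Div}(Q)$ with
$\|H\|_{p,Q}$ bounded independently of $\delta$.
\end{theorem}

\begin{proof}
Write $C_s=(-s^2,s^2)\times B_s$. Take $\psi\in C_0^\infty(C_1)$ with
$\int\psi=1$, and set
\[
\rho^{d+2}=\delta^{p'},\qquad
G=\delta\rho^{-d-2}\psi(t/\rho^2,x/\rho)E,\qquad u=-\Gamma*\Div G .
\]
By Lemma \ref{kernel} and scaling,
$\|\nabla u\|_{L^p}+\|G\|_{L^p}\le c\delta\rho^{-(d+2)/p'}=c$. So \eqref{pert}
holds, and we may take $H=\A\ep(v)-c_0G$.

Let $w=v-h$ and $\rho\le s\le\frac12$. Put
\[
\Psi=\tfrac1d(Ex\otimes x-x\otimes Ex),\qquad
\eta=\gamma(t/s^2)\gamma(|x|/s),\qquad\xi=\Div(\eta\Psi).
\]
Then $\xi\in C^\infty_{0,\Div}(C_{2s})$ and $\xi=Ex$ on $C_s$. Therefore
\[
c_0\delta=\ell_w(\xi)=\int\partial_t\eta\,\Psi:\nabla w
+\int\A\big(\ep(w),\ep(\xi)-\eta E\big)+\int\eta\,\A(\ep(w),E).
\]
In the first two integrals $\nabla w$ is multiplied by bounded functions which
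vanish outside $C_{2s}\setminus C_s$. In the third we subtract from $w(t)$ its
mean over $B_{2s}\setminus B_s$, integrate by parts, and use Poincar\'e's
inequality on this annulus. We obtain
\[
\int_{C_{2s}\setminus C_s}|\nabla w|\ge c\,\delta .
\]
Summing over $s=\rho,2\rho,4\rho,\dots$ proves the claim for $q=1$. For $q>1$ we
take $s=\rho$. H\"older's inequality gives
$\int_Q|\nabla w|^q\ge c\delta^q\rho^{-(d+2)(q-1)}=c\kappa_{p,q}(\delta)$.
\end{proof}

\section{$\A$-Stokes approximation: boundary values}

Throughout this section $1<q\le p<\infty$. We call
$w\in L^q(J;W^{1,q}_{0,\Div}(B))$ a \emph{lateral corrector} of $v$ if $v-w$ is
a solution on $Q$. Suppose that $\partial_tv=\Div H$ on $C^\infty_{0,\Div}(Q)$
with $H\in L^p(Q)$, as is the case for smooth $v$. Then the lateral corrector
with zero initial datum is $\mathcal S(\A\ep(v)-H)$. We call it the
\emph{Dirichlet corrector}. It does not depend on the choice of $H$.

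\begin{theorem}\label{lateral}
\begin{itemize}
\item[(a)] If $q\le q_*(p)$, every $v\in L^p(J;W^{1,p}_{\Div}(B))$ satisfying
\eqref{hyp} has a lateral corrector $w$ with
$\fint_Q(|w/r|^q+|\nabla w|^q)\le c\,\kappa_{p,q}(\delta)M^q$.
\item[(b)] If $q>q_*(p)$, then for every $\delta\in(0,\frac12]$ there are
$(\delta,p)$-admissible fields $v_i$ such that
$\|\nabla w_i\|_{L^q(Q)}\to\infty$ for every choice of lateral correctors $w_i$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{dirichlet}
\begin{itemize}
\item[(a)] Let \eqref{hyp} hold, and let $\partial_tv=\Div H$ on
$C^\infty_{0,\Div}(Q)$ with $\|H\|_{p,Q}\le M$. Then the Dirichlet corrector
satisfies $\fint_Q(|w/r|^q+|\nabla w|^q)\le c\,\kappa_{p,q}(\delta)M^q$.
\item[(b)] For every $\delta\in(0,\frac12]$ there are $(\delta,p)$-admissible
fields $v_i$ whose Dirichlet correctors satisfy
$\|\nabla w_i\|_{L^q(Q)}\to\infty$.
\end{itemize}
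\end{theorem}

\begin{remark}
By Theorem \ref{sharp} the rate in both parts (a) is optimal. Theorem
\ref{dirichlet}(b) contradicts \cite[Theorem 4.2]{Br}. The gap there lies in
\cite[Lemma 4.1]{Br}. The adjoint solution used in its proof need not vanish at
the initial time, so it cannot be approximated by compactly supported fields in
a norm which controls the time derivative. We have given the corrector the zero
initial datum required by that lemma. Read literally, the identity defining $w$
in \cite{Br} imposes this datum on $h$ instead. That version already fails for
a steady rigid rotation.
\end{remark}

To reach the endpoint $q=q_*(p)$ we use a weak type estimate of Brezis, Seeger,
Van Schaftingen and Yung \cite{BSVY}, whose short proof in one dimension we
include. The way we interpolate with $BV$ goes back to Cohen, Dahmen,
Daubechies and DeVore \cite{CDDD}.

\begin{lemma}\label{weak}
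Let $1<m<\infty$ and $a=1/(m-1)$. On $\{(t,l):l>0,\ t\in J,\ t+l\in J\}$ put
$\mathrm d\nu=l^{-a-2}\dd l\dd t$ and $\Theta g=l^a(g(t+l)-g(t))$. Then
\[
\nu\{|\Theta g|>\tau\}\le
c\min\big\{\tau^{-m}\|g\|_{L^m(J)}^m,\ \tau^{-1}\Var_Jg\big\}.
\]
\end{lemma}

\begin{proof}
Integrating in $l$ gives $\nu\{l^a|g(t)|>\tau/2\}\le c\tau^{-m}\int|g|^m$,
because $(a+1)/a=m$. The same holds for $g(t+l)$. This is the first bound.

For the second let $\mathfrak m=|g'|$, extended by zero. Let $\mathcal F$ be the
family of half-open dyadic intervals with $|I|^a\mathfrak m(I)>\tau/2$. If
$|\Theta g(t,l)|>\tau$, then $[t,t+l]$ meets some $I\in\mathcal F$ with
$l\le|I|<2l$. The pairs $(t,l)$ related to a given $I$ in this way have
$\nu$-measure at most $c|I|^{-a}$. The lengths in $\mathcal F$ are bounded from
below, so each member contains a minimal one, and the minimal members are
disjoint. Summing a geometric series over their ancestors we get
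\[
\sum_{I\in\mathcal F}|I|^{-a}\le c\sum_{I\text{ minimal}}|I|^{-a}
\le c\,\tau^{-1}\mathfrak m(J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lateral}(a)]
Let $M=1$ and let $w=\Gamma*f$ be as in Theorem \ref{main}. By Lemma \ref{lift}
and Poincar\'e's inequality it suffices to prove
$[w]_q^q\le c\kappa_{p,q}(\delta)$. Choose $m\in(1,p]$ with $q=q_*(m)$. This
means
\begin{equation}\label{mq}
\frac{m-q}{m-1}=\frac{q-1}2 .
\end{equation}
Put $w_s=\phi_s*_xw$ for $0<s\le1$ and $w_s=0$ for $s>1$.

\emph{Step 1.} We claim that
\begin{equation}\label{space}
\int_0^\infty s^{1-m}\|w-w_s\|_{L^m(\Sigma)}^m\frac{\mathrm ds}s
\le c\|w\|^m_{L^m(J;W^{1,m}(B_2))}\le c\,\kappa_{p,m}(\delta).
\end{equation}
Let $\mathcal M$ be the spatial maximal operator. For $x\in\partial B$ and
$s\le1$ we have
\[
|\partial_sw_s(t,x)|\le c\fint_{B_s(x)}|\nabla w(t)|
\le c\,\mathcal M(\chi_{B_2}\nabla w(t))\big((1+s)x\big).
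\]
Hardy's inequality in $s$ and the maximal theorem bound the integral over
$s\le1$. For $s>1$ we use the trace theorem. The last inequality in
\eqref{space} is Remark \ref{larger}.

\emph{Step 2.} Let $\mathcal V(s)=\int_{\partial B}\Var_Jw_s(\cdot,x)\dd S(x)$.
We claim that
\begin{equation}\label{time}
\int_0^\infty s^2\,\mathcal V(s)\frac{\mathrm ds}s\le c\,\delta .
\end{equation}
Let $s\le1$ and let $\Gamma^i_s$ be the $i$-th row of $\Gamma_s$. It is smooth
and solenoidal in space. Corollary \ref{ext}(b) and Fubini's theorem give, for
almost every $t$,
\[
w^i_s(t,x)=\int\nabla R\big[\Gamma_s^i(t-t',x-\cdot)\big](y):\mathrm d\mu(t',y).
\]
For $x\in\partial B$ and $k=1,2$ let $V_k(x,y)$ be the total variation on $\R$
of $t\mapsto\nabla^kR[\Gamma^i_s(t,x-\cdot)](y)$. It consists of the jump at
$t=0$ and the integral of the time derivative over $t>0$. We estimate both by
Theorem \ref{refl}(d) and Lemma \ref{kernel}(a), and find
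\[
V_k(x,y)\le c+c\sum_{j=0}^4(s+|x-y_j|)^{-d-k}.
\]
Since $\varrho(y_j)\ge\varrho(y)$, it follows that
\[
\int_{\partial B}V_k(x,y)\dd S(x)\le c\,(s+\varrho(y))^{-1-k}.
\]
By Theorem \ref{refl}(a), $V_1(x,y)$ is at most the integral of $V_2(x,\cdot)$
along a shortest segment from $y$ to $\partial B$. Hence
\[
\mathcal V(s)\le c\int\min\{\varrho(y)^{-2},\,\varrho(y)s^{-3}\}\dd|\mu|(t',y),
\]
the integrand being zero on $\partial B$. Now \eqref{time} follows from
$\int_0^\infty\min\{s^2/\varrho^2,\varrho/s\}\frac{\mathrm ds}s=\frac32$.

\emph{Step 3.} Take $\Theta$ and $\nu$ from Lemma \ref{weak} and put
$\tilde\nu=\nu\otimes S$. By \eqref{mq} we have $aq-a-2=-1-\frac{q-1}2$, so
$[w]_q^q=2\int|\Theta w|^q\dd\tilde\nu$. We split $w=(w-w_s)+w_s$ and apply
Lemma \ref{weak} for each $x\in\partial B$. For all $s,\tau>0$ this gives
\[
\tau^q\,\tilde\nu\{|\Theta w|>2\tau\}\le
c\,\tau^{q-m}\|w-w_s\|^m_{L^m(\Sigma)}+c\,\tau^{q-1}\mathcal V(s).
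\]
Choose $s=\theta\tau^{(q-1)/2}$ with $\theta>0$. Then $\tau^{q-1}=(s/\theta)^2$,
and $\tau^{q-m}=(s/\theta)^{1-m}$ by \eqref{mq}. We integrate against
$\mathrm d\tau/\tau$ and use \eqref{space} and \eqref{time} to obtain
\[
[w]_q^q\le c\,\theta^{m-1}\delta^{\frac{p-m}{p-1}}+c\,\theta^{-2}\delta .
\]
For $\theta=\delta^{\frac{q-1}{2(p-1)}}$ both terms are constant multiples of
$\kappa_{p,q}(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}(a)]
Let $M=1$ and $G=\A\ep(v)-H$. For smooth solenoidal $\xi$ we have
$\langle f,\xi\rangle=\int_QG:\nabla\mathcal TR\xi$, by the approximation in the
proof of Corollary \ref{ext}(b). By Theorem \ref{refl}(b), $f$ therefore agrees
on such fields with $\tilde F_0+\Div\tilde F$, where $\tilde F_0,\tilde F$ are
supported in $\mathcal K$ and have $L^p$-norm at most $c$.

Let $\Gamma_{st}$ be the fundamental solution of the classical stationary Stokes
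system, and put $U=\Gamma_{st}*_xf$. Its rows are solenoidal, so
\[
\nabla U=\nabla\Gamma_{st}*_x\tilde F_0+\nabla^2\Gamma_{st}*_x\tilde F
=\nabla\Gamma_{st}*_x\mu_0+\nabla^2\Gamma_{st}*_x\mu_1 .
\]
Here $\nabla\Gamma_{st}\in L^1_{loc}(\R^d)$, and $\nabla^2\Gamma_{st}$ defines a
Calder\'on--Zygmund operator on $\R^d$. The first formula gives
$\|\nabla U\|_{L^p(Q_0)}\le c$. We mollify the second, apply the weak type
estimate at each time, integrate in time and pass to the limit. This gives
$\tau|Q_0\cap\{|\nabla U|>\tau\}|\le c\delta$. By Lemma \ref{interp},
$\int_Q|\nabla U|^q\le c\kappa_{p,q}(\delta)$.

Finally $\int_Q\nabla U:\nabla\xi=\ell_v(\xi)=\int_QG:\nabla\xi$ for
$\xi\in C^\infty_{0,\Div}(Q)$. A cut-off in time extends the equality of the two
integrals to $C^\infty_{0,\Div}([-1,1)\times B)$. So
$w=\mathcal SG=\mathcal S(\nabla U)$, and Lemma \ref{maxreg} and Poincar\'e's
inequality finish the proof.
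\end{proof}

Both counterexamples are short pulses. Fix $\delta$, let $0<\sigma<1$, and put
\[
\rho^{d+2}=\delta^{p'}\sigma^{\frac1{p-1}},\qquad g=\delta\rho^{-d-2},\qquad
\epsilon=\sqrt\sigma\,\rho .
\]
Then $g^p\sigma\rho^{d+2}=1$, and $\rho\to0$ as $\sigma\to0$. For a fixed
skew-symmetric $\Psi\in C_0^\infty(B)$ and $U=\Div\Psi$ let
\begin{equation}\label{pulse}
u(t,x)=g\rho\,\gamma\Big(\frac{t-t_*}{\epsilon^2}\Big)\,
U\Big(\frac{x-x_*}\rho\Big).
\end{equation}
We have $\|\nabla u\|_{L^p}\le c$ and $\|\nabla u\|_{L^1}\le c\sigma\delta$.
Moreover $\partial_tu=\Div H$ with
\[
H=\frac g\sigma\,\gamma'\Big(\frac{t-t_*}{\epsilon^2}\Big)
\Psi\Big(\frac{x-x_*}\rho\Big),\qquad\|H\|_{L^1}\le c\,g\rho^{d+2}=c\,\delta .
\]
So \eqref{pert} holds, and $v=Ex+c_0u$ is $(\delta,p)$-admissible for every
$\sigma$.

\begin{proof}[Proof of Theorem \ref{dirichlet}(b)]
Take $t_*=-1$, $x_*=0$ and any $U\ne0$. Let $w$ be the Dirichlet corrector of
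$v$, and put $z=c_0u-w$. Integration by parts in time gives
\[
\ell_z(\xi)=c_0\int_Bu(-1)\cdot\xi(-1)\dd x,\qquad
\xi\in C^\infty_{0,\Div}([-1,1)\times B).
\]
We test with $\xi=\rho\,\gamma((t+1)/\rho^2)U(x/\rho)$. The right-hand side
equals $c_0\delta\|U\|_{L^2}^2$. On the left, $\nabla\xi$ is bounded and
$\partial_t\xi$ is the divergence of a bounded matrix field. Both fields are
supported in a set of measure $c\rho^{d+2}$. Therefore
\[
\delta\le c\,\rho^{(d+2)/q'}\|\nabla z\|_{L^q(Q)} .
\]
As $\nabla u$ is bounded in $L^q(Q)$, we conclude that
$\|\nabla w\|_{L^q(Q)}\to\infty$ when $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lateral}(b)]
Let $e=e_d$ and $\mathbb H=\{y_d<0\}$. The function $N(y)=(1-y_d)|y-e|^{-d}$ is
harmonic for $y\ne e$. The skew-symmetric field
$\Phi=\nabla N\otimes e-e\otimes\nabla N$ satisfies
\[
\Div\Phi=\nabla\partial_dN,\qquad
|\nabla^k\Phi(y)|\le c(1+|y|)^{-d-k}\quad\text{in }\mathbb H .
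\]
In \eqref{pulse} we take $t_*=0$, $x_*=e$ and $\Psi=y_d\gamma(4|y|)\Phi$. On
$\partial\mathbb H$ the field $U=\gamma(4|y|)\Phi e$ is tangential. Hence $U$ is
orthogonal to gradients on $\mathbb H$, and
\[
I:=\int_{\mathbb H}\Phi:\nabla U\dd y
=\int_{\partial\mathbb H}\gamma(4|y|)\,|\Phi e|^2\dd S>0 .
\]
For small $\sigma$ we define, on $B$,
\[
\Phi_\rho=\Phi\Big(\frac{x-e}\rho\Big),\qquad
\beta=\gamma\Big(\frac{1-|x|}\epsilon\Big),\qquad
Y=\Div\big((1-\beta)\Phi_\rho\big).
\]
Then $\xi=\gamma'(t/\epsilon^2)Y$ belongs to $C^\infty_{0,\Div}(Q)$. The decay
of $\Phi$ and $\epsilon\le\rho$ give
\begin{equation}\label{layer}
\|\beta\Phi_\rho\|_{L^{q'}(B)}+\epsilon^2\|\nabla Y\|_{L^{q'}(B)}
\le c\,(\epsilon\rho^{d-1})^{1/q'} .
\end{equation}

As $\sigma\to0$, the sets $(B-e)/\rho$ increase to $\mathbb H$, and the rescaled
layer supporting $\beta$ has width $2\sqrt\sigma\to0$. Thus
\[
\int_BU\Big(\frac{x-e}\rho\Big)\cdot Y\dd x=-\rho^{d-1}(I+o(1)).
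\]
Since $\int\gamma\gamma''\ne0$, we get
$|\int_Qu\cdot\partial_t\xi|\ge c\,g\rho^d$ for small $\sigma$.

Let $w$ be any lateral corrector of $v$. It is solenoidal and vanishes on
$\partial B$, and $\Div\Phi_\rho$ is a gradient. Hence
$\int_Bw\cdot Y=\int_B\beta\Phi_\rho:\nabla w$. We insert this in
$c_0\ell_u(\xi)=\ell_w(\xi)$. By \eqref{layer} and $\|\nabla u\|_{L^q(Q)}\le c$,
\[
g\rho^d\le c\big(1+\|\nabla w\|_{L^q(Q)}\big)\,
\epsilon^{-2}(\epsilon^3\rho^{d-1})^{1/q'} .
\]
By the choice of the parameters this reads
\[
1+\|\nabla w\|_{L^q(Q)}\ge
c\,\delta\sigma\big(\sigma^{3/2}\rho^{d+2}\big)^{-1/q'}
=c\,\delta^{1-\frac{p'}{q'}}\,\sigma^{1-\frac{3p-1}{2(p-1)q'}} .
\]
The conjugate exponent of $q_*(p)$ is $\frac{3p-1}{2(p-1)}$. So the power of
$\sigma$ is negative exactly when $q>q_*(p)$, and we let $\sigma\to0$.
\end{proof}

\end{document}
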